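\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\eO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{{\rm L}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\diag}{{\rm diag}}

\begin{document}

\title[Optimality of generalized wavelets]{Optimality of generalized wavelets among all frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H<\GL(d,\R)$ be an amenable, irreducibly admissible matrix group. We prove that on every signal class invariant under translations and under $H$, the wavelet frames over $H$ are as sparse as any other frame, up to a constant and for all convex measures of sparsity. In particular, for $1\le q<2$, such a class has $\ell^q$-bounded coefficients in some frame if and only if it is bounded in the coorbit space $Co(\LL^q)$. We also show that sparsity forces admissibility. As an application, we determine the connected groups with an open dual orbit in dimension three that allow sparse representations in any frame at all.
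\end{abstract}

\maketitle

\section{Introduction}

A continuous wavelet transform on $\R^d$ is specified by a closed matrix group $H<\GL(d,\R)$, the dilation group. Together with the translations it generates the group $G=\R^d\rtimes H$, with left Haar measure $dg=|\det h|^{-1}dx\,dh$ and quasi-regular representation
\[
 \pi(x,h)f(y)=|\det h|^{-1/2}f(h^{-1}(y-x))~,\qquad f\in\LL^2(\R^d)~.
\]
The {\bf continuous wavelet transform} with wavelet $\psi$ maps $f$ to the function
\[
 \W_\psi f(g)=\langle f,\pi(g)\psi\rangle~,\qquad g\in G~.
\]
The group $H$ is {\bf irreducibly admissible} if $\pi$ is irreducible and square-integrable. This happens precisely when the dual action $\xi\mapsto h^{-T}\xi$ has an open, conull orbit $\eO$ with compact stabilizers \cite{BeTa,Fu96,Fu10}. The similitude, diagonal and shearlet groups are the best known examples. Currey, F\"uhr and Oussa \cite{CFO} catalogued the irreducibly admissible groups in dimension three.

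These groups owe much of their interest to coorbit theory \cite{FeGr}, which applies to all of them \cite{Fu15}. Fix $\psi\neq0$ with $\widehat\psi\in C_c^\infty(\eO)$. For $1\le q<2$, the {\bf coorbit space}
\[
 Co(\LL^q)=\{f\in\LL^2(\R^d):\W_\psi f\in\LL^q(G)\}
\]
does not depend on $\psi$. It consists of the functions with $q$-summable coefficients in suitable discrete wavelet frames, and is therefore regarded as the space of signals that are sparse with respect to $H$.

This theory describes what a wavelet system achieves. It leaves open whether a frame built in some other way could achieve more, and whether the groups that fail to be admissible could be served by frames of a different kind. The purpose of this paper is to answer both questions for signal classes that have $G$ as a symmetry group.

\section{Aims and main results of this paper}

We compare wavelets with arbitrary frames. Recall that a sequence $\Phi=(\phi_j)$ in a Hilbert space is a frame with bounds $0<A\le B$ if the coefficient operator $C_\Phi f=(\langle f,\phi_j\rangle)_j$ satisfies $A\|f\|^2\le\|C_\Phi f\|_2^2\le B\|f\|^2$. No smoothness, localization or group structure will be assumed of $\Phi$.

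Let $e_N(f,\Phi)$ denote the $\ell^2$-norm of $C_\Phi f$ after its $N$ largest entries have been removed. For an orthonormal basis, this is the error of best $N$-term approximation. A bounded set $\F$ is {\bf compressible} in $\Phi$ if $\sup_{f\in\F}e_N(f,\Phi)\to0$ as $N\to\infty$. It is {\bf $q$-sparse} in $\Phi$, where $0<q<2$, if $\sup_{f\in\F}\|C_\Phi f\|_q<\infty$. Sparse sets are compressible. An {\bf invariant class} is a bounded, $\pi(G)$-invariant subset of $\LL^2(\R^d)$. The simplest one is the {\bf orbit} $\pi(G)f$ of a single function.

A {\bf cost function} is a continuous map $\rho:[0,\infty)\to[0,\infty)$ with $\rho(0)=0$, and we write
\[
 \rho(f,\Phi)=\sum_j\rho(|\langle f,\phi_j\rangle|)~.
\]
For an open set $\eO\subset\R^d$, let $\HH_\eO$ be the space of all $f\in\LL^2(\R^d)$ with $\widehat f=0$ outside $\eO$, and let $\D(\eO)=\{f:\widehat f\in C_c^\infty(\eO)\}$.

\begin{definition}\label{defn:opt}
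Let $\eO$ be open and invariant under the dual action. A frame $\Psi$ of $\HH_\eO$ is {\bf optimal} for $G$ if for every frame $\Phi$ of $\LL^2(\R^d)$ there is $c>0$ such that
\begin{equation}\label{eqn:opt}
 \rho(cf,\Psi)\le\sup_{g\in G}\rho(\pi(g)f,\Phi)
\end{equation}
for all convex cost functions $\rho$ and all $f\in\HH_\eO$ whose orbit is compressible in $\Phi$.
\end{definition}

An optimal frame is a best choice for all invariant classes at once. Suppose that an invariant class in $\HH_\eO$ is compressible in some frame, or $q$-sparse with $1\le q<2$, or satisfies $e_N=O(N^{-s})$ with $0<s<1/2$. Then it has the same property in $\Psi$; see Lemma \ref{lem:conseq}.

Our candidates are the following systems. Let $P$ be a closed matrix group, put $G_P=\R^d\rtimes P$, and let $\eO$ be a finite union of open dual orbits of $P$ with compact stabilizers. A {\bf wavelet frame over $P$} is a frame of $\HH_\eO$ of the form $(\pi(\lambda)\psi)_{\lambda\in\Lambda}$, where $\psi\in\D(\eO)$ and $\Lambda\subset G_P$ is separated. The latter means that the sets $\lambda U$ are disjoint for some neighborhood $U$ of the identity. Such frames always exist.

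Several earlier results are related to our question. Donoho \cite{Do} showed that an orthonormal basis is optimal for every class for which it is an unconditional basis. There the class is adapted to the basis from the outset, whereas an orbit need not be adapted to any basis. The minimality of $Co(\LL^1)$ among invariant Banach spaces \cite{Fe,FeGr} bounds invariant spaces from below, and we bound them from above. Particular systems, or the systems of two admissible groups, have been compared in \cite{Ku,FuKo,AFJ}. Our method is closest to work of Enstad and van Velthoven \cite{EnVe}, which builds on \cite{EnRa} and extends \cite{ACDL}. They use an invariant measure on the hull of a point set $\Lambda$ in an amenable group to pass from a frame $\pi(\Lambda)\psi$ to the continuous frame $\pi(G)\psi$. We apply the same idea of averaging to a frame that is not contained in an orbit, and we keep track of all cost functions. To our knowledge, the following theorem is new even for $d=1$.

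\begin{theorem}\label{thm:main}
Let $H<\GL(d,\R)$ be closed and amenable, and assume that $\pi$ is irreducible.
\begin{enumerate}
\item[(a)] Some nonzero orbit is compressible in some frame if and only if $H$ is irreducibly admissible.
\end{enumerate}
Now assume that $H$ is irreducibly admissible, and let $1\le q<2$.
\begin{enumerate}
\item[(b)] Every wavelet frame over $H$ is optimal. An invariant class is $q$-sparse in some frame if and only if it is bounded in $Co(\LL^q)$.
\item[(c)] Let $\Phi$ be a Parseval frame such that the matrices $(\langle\pi(g)\phi_i,\phi_j\rangle)_{j,i}$, $g\in G$, are uniformly bounded on $\ell^q$. Then
\[
 \{f\in\LL^2(\R^d):C_\Phi f\in\ell^q\}=Co(\LL^q)~,
\]
with equivalent norms.
\end{enumerate}
\end{theorem}

Compact extensions of solvable groups are amenable. Thus the theorem covers the similitude, abelian and generalized shearlet groups in every dimension, as well as the entire catalogue of \cite{CFO}.

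For non-amenable groups, the answers are governed by a subgroup. If $H$ has finitely many connected components, it contains a closed amenable subgroup $P$ with $H/P$ compact. For instance, let $R$ be the radical of the identity component, let $KAN$ be an Iwasawa decomposition of a Levi subgroup, and take the closure of $ANR$. We say that $P$ is {\bf weakly admissible} on an invariant set $\eO$ if there are $\psi\in\HH_\eO$ and $C>0$ with
\[
 0<\int_P|\widehat\psi(h^T\xi)|^2\,dh\le C\qquad\mbox{for almost every }\xi\in\eO~.
\]
This condition is analyzed in \cite{Fu10}.

\begin{theorem}\label{thm:general}
Let $H<\GL(d,\R)$ be closed, let $P<H$ be a closed amenable subgroup with $H/P$ compact, and let $\eO$ be an open dual orbit of $H$.
\begin{enumerate}
\item[(a)] Some nonzero orbit in $\HH_\eO$ is compressible in some frame if and only if $P$ is weakly admissible on $\eO$.
\item[(b)] Some nonzero orbit in $\HH_\eO$ is $1$-sparse in some frame if and only if $H$ acts on $\eO$ with compact stabilizers.
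\item[(c)] If $\eO$ is, up to a null set, a finite union of open dual orbits of $P$ with compact stabilizers, then every wavelet frame of $\HH_\eO$ over $P$ is optimal for $G$.
\end{enumerate}
\end{theorem}

Amenability cannot be omitted from Theorem \ref{thm:main}(b); Proposition \ref{prop:counter} gives a counterexample in dimension four. In dimension three we obtain a complete classification.

\begin{theorem}\label{thm:3d}
Let $H<\GL(3,\R)$ be closed and connected, and let $\eO$ be an open dual orbit. Precisely one of the following holds.
\begin{enumerate}
\item[(1)] {\bf The square-integrable case.} The stabilizers are compact, and $\HH_\eO$ contains nonzero orbits that are $1$-sparse in a frame.
\item[(2)] {\bf The critical case.} The stabilizers are noncompact, and $H$ is conjugate to one of the groups
\begin{enumerate}
\item[(2.a)] $\R^+\cdot{\rm SO}_0(2,1)$,
\item[(2.b)] $\left\{\left[\begin{matrix}b^\alpha S&0\\0&b\end{matrix}\right]:S\in\SL(2,\R),~b>0\right\}$, with $\alpha\in\R$.
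\end{enumerate}
Here $\HH_\eO$ contains a nonzero orbit that is $q$-sparse in some frame if and only if $q>1$.
\item[(3)] {\bf The incompressible case.} For every frame $\Phi$ and every $f\in\HH_\eO$,
\[
 \inf_{g\in G}\,\sup_j|\langle\pi(g)f,\phi_j\rangle|=0~.
\]
\end{enumerate}
In the cases {\rm (1)} and {\rm (2)}, the space $\HH_\eO$ has an optimal frame. It is a wavelet frame over $H$ if $H$ is amenable, and over a three-dimensional solvable subgroup otherwise.
\end{theorem}

The central tool is the averaging theorem of Section \ref{sect:avg}. Theorem \ref{thm:main} is proved in Section \ref{sect:amen}, Theorem \ref{thm:general} in Section \ref{sect:nonamen}, and Theorem \ref{thm:3d} in Section \ref{sect:3d}.

The groups listed in \cite{CFO} belong to case (1). The groups (2.a) and (2.b) are those that are discarded in \cite[Section 5]{CFO} because of their stabilizers; they turn out to allow sparse representations nonetheless. We point out two limitations. Sparsity always refers to the coefficients $\langle f,\phi_j\rangle$, and not to arbitrary expansions in a redundant frame. Moreover, for nonconvex costs such as $t^q$ with $q<1$, we prove domination only by wavelet transforms with possibly rough wavelets (Theorem \ref{thm:avg}). We do not know whether \eqref{eqn:opt} extends to these costs.

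\section{Preliminaries}

\subsection{The quasi-regular representation}

Let $P$ be a closed matrix group. We have
\[
 (\pi(x,h)f)^\wedge(\xi)=|\det h|^{1/2}e^{-2\pi i\langle x,\xi\rangle}\widehat f(h^T\xi)~,
\]
so that $\W_\eta f(\cdot,h)$ is the inverse Fourier transform of $|\det h|^{1/2}\widehat f\cdot\overline{\widehat\eta(h^T\cdot)}$. For all $f,\eta\in\LL^2(\R^d)$, this gives
\begin{align}
 \|\W_\eta f\|_{\LL^2(G_P)}^2&=\int_{\R^d}|\widehat f(\xi)|^2\int_P|\widehat\eta(h^T\xi)|^2\,dh\,d\xi~,\label{eqn:L2}\\
 \|\W_\eta f\|_{\LL^1(G_P)}&\ge\int_P|\det h|^{-1/2}\,\|\widehat f\cdot\widehat\eta(h^T\cdot)\|_\infty\,dh~.\label{eqn:L1}
\end{align}
If $\eO$ is an open dual orbit of $P$, then $\HH_\eO$ is irreducible under $G_P$. The projection onto a closed $G_P$-invariant subspace is a Fourier multiplier, hence such a subspace either contains $\HH_\eO$ or is orthogonal to it.

\begin{lemma}\label{lem:C0}
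For all $f,\eta\in\LL^2(\R^d)$, the function $\W_\eta f$ vanishes at infinity on $\R^d\rtimes\GL(d,\R)$, and hence on every closed subgroup.
\end{lemma}

\begin{proof}
By density, we may assume that $|f|$ and $|\eta|$ are bounded by the indicator function of the unit ball $D$. If $h$ has singular values $\sigma_1,\ldots,\sigma_d$, then
\[
 |\W_\eta f(x,h)|\le|\det h|^{-1/2}\,|D\cap(x+hD)|\le2^d\prod_i\min(\sigma_i,\sigma_i^{-1})^{1/2}~,
\]
and the left side is zero for $|x|>1+\|h\|$.
\end{proof}

\begin{lemma}\label{lem:stab}
If $f\in\HH_\eO$ and $0<\|\W_\eta f\|_{\LL^2(G_P)}<\infty$, then some $\xi\in\eO$ has a compact stabilizer in $P$.
\end{lemma}

\begin{proof}
By \eqref{eqn:L2}, there is $\xi\in\eO$ for which $F(h)=|\widehat\eta(h^T\xi)|^2$ has a finite, positive integral. Pick a compact $V\subset P$ with $\int_VF>0$. The function $F$ is left invariant under the stabilizer of $\xi$. A noncompact stabilizer would provide infinitely many disjoint translates of $V$, each carrying the same integral.
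\end{proof}

\subsection{Wavelet frames}\label{subsect:frames}

Let $\eO$ be the union of the open orbits $P^T\xi_1,\ldots,P^T\xi_r$, all with compact stabilizers. Then the action on $\eO$ is proper: for compact $C_1,C_2\subset\eO$, the set $\{h\in P:h^TC_1\cap C_2\neq\emptyset\}$ is compact.

We recall the standard construction of wavelet frames, cf.\ \cite{BeTa}. Choose a separated family $(h_n)$ in $P$ and a compact set $V$ with $P=\bigcup_nh_nV$. Let $\psi\in\D(\eO)$ with $\widehat\psi=1$ on $V^{-T}\{\xi_1,\ldots,\xi_r\}$, and let $\Lambda$ consist of the points $(\delta h_nm,h_n)$ with $m\in\mathbb Z^d$. For small $\delta>0$, Parseval's formula for Fourier series yields
\[
 \sum_{\lambda\in\Lambda}|\langle f,\pi(\lambda)\psi\rangle|^2=\delta^{-d}\int|\widehat f(\xi)|^2\sum_n|\widehat\psi(h_n^T\xi)|^2\,d\xi~.
\]
The last sum is at least $1$ on $\eO$, and it is bounded by properness. So we have a frame of $\HH_\eO$. Whenever necessary, we extend a frame of $\HH_\eO$ to a frame of $\LL^2(\R^d)$ by adding an orthonormal basis of the complement.

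\subsection{Compressible sets}

The first lemma holds for any unitary representation.

\begin{lemma}\label{lem:subspace}
The set $\HH_\Phi$ of vectors whose orbit is compressible in $\Phi$ is a closed invariant subspace. If $C\subset\HH_\Phi$ is compact, then $\pi(G)C$ is compressible.
\end{lemma}

\begin{proof}
The functions $E_N(f)=\sup_ge_N(\pi(g)f,\Phi)$ are invariant and homogeneous, decrease with $N$, and satisfy
\[
 E_{2N}(f+f')\le E_N(f)+E_N(f')~,\qquad|E_N(f)-E_N(f')|\le\sqrt B\,\|f-f'\|~.
\]
Hence the set where $E_N\to0$ is a closed invariant subspace, and the convergence is uniform on its compact subsets.
\end{proof}

\begin{lemma}\label{lem:conseq}
Let $\Psi$ be an optimal frame of $\HH_\eO$, and let $\F\subset\HH_\eO$ be an invariant class. If one of the following properties holds in some frame $\Phi$, then it holds in $\Psi$:
\begin{enumerate}
\item[(a)] $\F$ is compressible;
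\item[(b)] $\F$ is $q$-sparse, for a given $1\le q<2$;
\item[(c)] $\sup_\F e_N=O(N^{-s})$, for a given $0<s<1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case $\F\subset\HH_\Phi$, so that $\sup_\F\rho(cf,\Psi)\le\sup_\F\rho(f,\Phi)$ for all convex $\rho$. For (b), take $\rho(t)=t^q$.

For (a), let $\rho_\tau(t)=t^2$ for $t\le\tau$ and $\rho_\tau(t)=2\tau t-\tau^2$ for $t\ge\tau$. In any frame we have $\rho_\tau(f,\Phi)\le e_N(f,\Phi)^2+2\tau\sqrt{NB}\,\|f\|$ for all $N$, and $e_N(f,\Phi)^2\le\rho_\tau(f,\Phi)$ for $N\ge B\|f\|^2\tau^{-2}$. Thus a bounded set is compressible exactly if its $\rho_\tau$-cost tends to zero uniformly as $\tau\to0$.

For (c), let $1/q=s+1/2$, so that $1<q<2$. Property (c) says that the number of coefficients of modulus greater than $\tau$ is $O(\tau^{-q})$, uniformly on $\F$. As $q>1$, this is equivalent to the bound $O(\tau^{1-q})$ for the convex cost $(t-\tau)_+$.
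\end{proof}

\section{Averaging a frame over the group}\label{sect:avg}

In this section, $G$ is any second countable, amenable, locally compact group. Furthermore, $\pi$ is a unitary representation on a separable Hilbert space $\HH$ whose matrix coefficients $\W_\eta f$ vanish at infinity. By Lemma \ref{lem:C0}, this includes the quasi-regular representation of $G_P$ for every closed amenable matrix group $P$.

We replace an arbitrary frame by a family of continuous wavelet transforms without increasing any cost. To this end we view the frame as a point measure on a weakly compact ball, from which the origin has been removed. Amenability produces an invariant measure, and an invariant measure is a superposition of orbits. Frame vectors may drift to the origin in this process, and compressibility ensures that no energy is lost with them.

\begin{theorem}\label{thm:avg}
Let $\Phi$ be a frame of $\HH$ with bounds $A,B$. There is a $\sigma$-finite Borel measure $\nu$ on $X=\{\eta\in\HH:0<\|\eta\|\le\sqrt B\}$ for which the quantities
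\[
 \rho(f,\nu)=\int_X\int_G\rho(|\W_\eta f(g)|)\,dg\,d\nu(\eta)
\]
have the following properties, for all $f\in\HH$.
\begin{enumerate}
\item[(a)] For every cost function, $\rho(f,\nu)\le\sup_g\rho(\pi(g)f,\Phi)$.
\item[(b)] If $\rho$ vanishes near $0$, then $\rho(f,\nu)\ge\inf_g\rho(\pi(g)f,\Phi)$.
\item[(c)] The integral $\int_X\|\W_\eta f\|_2^2\,d\nu(\eta)$ is at most $B\|f\|^2$. If $f\in\HH_\Phi$, it is at least $A\|f\|^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\it Step 1: An invariant measure.} In the weak topology, $X\cup\{0\}$ is compact and metrizable. Thus $X$ is locally compact and second countable, and $G$ acts jointly continuously on $X$. Discard the zero vectors from $\Phi$, and put
\[
 \mu_g=\sum_j\delta_{\pi(g)^{-1}\phi_j}~,\qquad g\in G~.
\]
Every compact subset of $X$ is covered by finitely many open sets $\{\eta:|\langle f,\eta\rangle|>1\}$, and such a set has $\mu_g$-measure at most $B\|f\|^2$. So the $\mu_g$ are Radon measures, uniformly bounded on compact sets. Therefore their closed convex hull $\mathcal M$ in the vague topology is compact.

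The group permutes the $\mu_g$, and hence acts affinely on $\mathcal M$. This action is jointly continuous. Indeed, for $F\in C_c(X)$ the map $g\mapsto F\circ\pi(g)$ is continuous in the supremum norm, and locally in $g$ the supports stay in a fixed compact set. A continuous affine action of an amenable group on a nonempty compact convex set has a fixed point \cite[Section 3.3]{Gre}. Let $\mu\in\mathcal M$ be one.

\medskip\noindent
{\it Step 2: Decomposition into orbits.} Let $(f_n)$ be dense in $\HH$, and put
\[
 F_n(\eta)=(|\langle f_n,\eta\rangle|-1)_+~,\qquad I_n(\eta)=\int_GF_n(\pi(g)^{-1}\eta)\,dg~.
\]
The integrand is continuous, and it has compact support because the matrix coefficients vanish at infinity. Hence $I_n$ is a finite Borel function. It is $G$-invariant by left invariance of $dg$. For each $\eta\in X$ there is a smallest index $n(\eta)$ with $I_{n(\eta)}(\eta)>0$, and this index is constant along orbits. The Borel function $\beta(\eta)=F_{n(\eta)}(\eta)/I_{n(\eta)}(\eta)$ therefore satisfies
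\[
 \int_G\beta(\pi(g)^{-1}\eta)\,dg=1\qquad\mbox{for all }\eta\in X~.
\]
Let $d\nu=\beta\,d\mu$. For Borel functions $F\ge0$, Tonelli's theorem and the invariance of $\mu$ give
\[
 \int_XF\,d\mu=\int_G\int_XF(\eta)\beta(\pi(g)^{-1}\eta)\,d\mu(\eta)\,dg=\int_X\int_GF(\pi(g)\eta)\,dg\,d\nu(\eta)~.
\]
In particular, $\rho(f,\nu)=\int_X\rho(|\langle f,\eta\rangle|)\,d\mu(\eta)$.

\medskip\noindent
{\it Step 3: The estimates.} Suppose that $\rho$ vanishes near $0$. Then $F(\eta)=\rho(|\langle f,\eta\rangle|)$ belongs to $C_c(X)$, and $\int F\,d\mu_g=\rho(\pi(g)f,\Phi)$. Since $\mu\in\mathcal M$, the integral $\int F\,d\mu$ lies between the infimum and the supremum of these numbers. This proves (b), as well as (a) for such $\rho$. Every cost function is an increasing limit of cost functions vanishing near $0$, so (a) follows in general.

The upper bound in (c) is the case $\rho(t)=t^2$ of (a). For the lower bound we apply (b) to $\rho(t)=(t^2-\tau^2)_+\le t^2$, and use
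\[
 \rho(\pi(g)f,\Phi)\ge A\|f\|^2-N\tau^2-e_N(\pi(g)f,\Phi)^2~.
\]
Now let $\tau\to0$, and then $N\to\infty$.
\end{proof}

\begin{corollary}\label{cor:sq}
Suppose that
\begin{equation}\label{eqn:visible}
 \inf_{g\in G}\,\sup_j|\langle\pi(g)f,\phi_j\rangle|>0~,
\end{equation}
which is the case for every nonzero $f\in\HH_\Phi$. Then $0<\|\W_\eta f\|_2<\infty$ for some $\eta\in\HH$. In particular, if $\pi$ is irreducible, it is square-integrable.
\end{corollary}

\begin{proof}
If $f\in\HH_\Phi$, then for some $N$ the $N$ largest coefficients of each $\pi(g)f$ have square sum at least $A\|f\|^2/2$. For $f\neq0$ this gives \eqref{eqn:visible}. Given \eqref{eqn:visible}, apply Theorem \ref{thm:avg}(b) to $(t^2-\tau^2)_+$ with small $\tau$. Together with (c), this shows that $0<\int\|\W_\eta f\|_2^2\,d\nu<\infty$.
\end{proof}

The next consequence does not require irreducibility either. For $G=\R^d$ it says that translation invariant notions of sparsity come from continuous filter banks.

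\begin{corollary}\label{cor:filter}
Let $1\le p<q<2$, and let $\Phi$ be a Parseval frame for which the operators $C_\Phi\pi(g)C_\Phi^*$ are uniformly bounded on $\ell^p$. Then
\[
 \|C_\Phi f\|_q^q\asymp\int_X\|\W_\eta f\|_{\LL^q(G)}^q\,d\nu(\eta)
\]
for all $f$ with $C_\Phi f\in\ell^q$.
\end{corollary}

\begin{proof}
By interpolation, the operators are uniformly bounded on $\ell^q$. As $C_\Phi^*C_\Phi$ is the identity, $\|C_\Phi\pi(g)f\|_q\asymp\|C_\Phi f\|_q$ uniformly in $g$. So Theorem \ref{thm:avg}(a) bounds the integral from above. If $f$ lies in the span of $\Phi$, its orbit is $p$-sparse, and the costs $(t^q-\tau^q)_+$ and $t^q$ differ by $O(\tau^{q-p})$ on it. Hence part (b) gives the lower bound for such $f$. It extends to all $f$ by the upper bound, since the span of $\Phi$ is dense for the norm $\|C_\Phi\cdot\|_q$.
\end{proof}

\section{The amenable case}\label{sect:amen}

The wavelets $\eta$ produced by Theorem \ref{thm:avg} are merely square-integrable. In this section we use the open orbits to exchange them for a band-limited wavelet. This is the only step that needs convexity. Note that a convex cost function is nondecreasing and satisfies
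\begin{equation}\label{eqn:convex}
 \rho(\epsilon t)\le\epsilon\rho(t)~,\qquad0\le\epsilon\le1~,
\end{equation}
which allows us to move constants into the argument of $\rho$.

For a closed matrix group $P$ and a compact symmetric neighborhood $U$ of the identity in $G_P$, let
\[
 M_\psi f(g)=\sup_{u\in U}|\W_\psi f(gu)|~.
\]
If $\Psi=(\pi(\lambda)\psi)_{\lambda\in\Lambda}$ and the sets $\lambda U$ are disjoint, then for convex $\rho$,
\begin{equation}\label{eqn:sample}
 |U|\,\rho(f,\Psi)\le\int_{G_P}\rho(M_\psi f)\,dg~.
\end{equation}

\subsection{Exchanging the wavelet}

Let $\eO$ be one open dual orbit of $P$ with compact stabilizers. For $\theta\in C_c^\infty(\eO)$ and $\eta\in\LL^2(\R^d)$, put
\[
 \gamma_\theta(\eta)=\int_P\theta(h^T\xi)\,\widehat\eta(h^T\xi)\,dh~.
\]
By left invariance, this does not depend on $\xi\in\eO$. The orbit map is a proper submersion, so $\gamma_\theta(\eta)=\int_\eO\theta\,\widehat\eta\,w\,d\xi$ with a continuous density $w>0$. The following lemma does not assume that $P$ is amenable.

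\begin{lemma}\label{lem:exchange}
Let $\psi\in\D(\eO)$ and $\theta\in C_c^\infty(\eO)$. There is $c_0>0$ such that
\[
 \int_{G_P}\rho\big(c_0\,|\gamma_\theta(\eta)|\,M_\psi f\big)\,dg\le\int_{G_P}\rho(|\W_\eta f|)\,dg
\]
for all $f,\eta\in\LL^2(\R^d)$ and all convex cost functions $\rho$.
\end{lemma}

\begin{proof}
For $u\in U$ and $h\in P$, let $m_{u,h}(\xi)=(\pi(u)\psi)^\wedge(\xi)\,\theta(h^T\xi)$. By properness, $m_{u,h}=0$ for $h$ outside a compact set $V\subset P$ independent of $u$. The remaining functions form a bounded subset of $C_c^\infty(\R^d)$. Hence their inverse Fourier transforms satisfy $|k_{u,h}(x)|\le C(1+|x|)^{-d-1}$. By definition of $\gamma_\theta$,
\[
 \gamma_\theta(\eta)\,(\pi(u)\psi)^\wedge(\xi)=\int_Vm_{u,h}(\xi)\,\widehat\eta(h^T\xi)\,dh~,
\]
which is to say that
\[
 \gamma_\theta(\eta)\,\pi(u)\psi=\int_V\int_{\R^d}k_{u,h}(x)\,|\det h|^{-1/2}\,\pi(x,h)\eta\,dx\,dh~.
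\]
We pair this identity with $\pi(g)^{-1}f$ and obtain
\[
 |\gamma_\theta(\eta)|\,M_\psi f(g)\le C'\int|\W_\eta f(gg')|\,d\kappa(g')~.
\]
Here $\kappa$ is a probability measure on $\R^d\times V$, and $C',\kappa$ do not depend on $f,\eta,g$. The modular function $\Delta$ of $G_P$ depends only on $h$, so $\Delta^{-1}\le C''$ on the support of $\kappa$. Jensen's inequality now yields
\begin{align*}
 \int\rho\big(|\gamma_\theta(\eta)|\,M_\psi f(g)/C'\big)\,dg&\le\int\!\!\int\rho(|\W_\eta f(gg')|)\,dg\,d\kappa(g')\\
 &\le C''\int\rho(|\W_\eta f(g)|)\,dg~,
\end{align*}
and \eqref{eqn:convex} finishes the proof.
\end{proof}

Let $\Psi$ be a wavelet frame over $P$, and write its wavelet as $\psi=\psi_1+\cdots+\psi_r$ according to the open orbits. We apply the lemma to each $\psi_i$, with $\eta=\psi$ and $\theta=\overline{\widehat{\psi_i}}$. In view of \eqref{eqn:sample}, this gives the familiar sampling estimate
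\begin{equation}\label{eqn:PP}
 \|C_\Psi f\|_q\le C\,\|\W_\psi f\|_{\LL^q(G_P)}~,\qquad q\ge1~.
\end{equation}

\begin{proposition}\label{prop:opt}
Let $P$ be amenable, let $\eO=\eO_1\cup\cdots\cup\eO_r$ be a union of open dual orbits with compact stabilizers, and let $\psi\in\D(\eO)$. For every frame $\Phi$ of $\LL^2(\R^d)$ there is $c>0$ such that
\[
 \int_{G_P}\rho(c\,M_\psi f)\,dg\le\sup_{g\in G_P}\rho(\pi(g)f,\Phi)
\]
for all convex cost functions $\rho$ and all $f$ whose $G_P$-orbit is compressible in $\Phi$. In particular, every wavelet frame over $P$ is optimal for $G_P$.
\end{proposition}

\begin{proof}
Form $\HH_\Phi$ and $\nu$ with respect to $G_P$, and write $\psi=\sum_i\psi_i$ with $\psi_i\in\D(\eO_i)$. If $\HH_\Phi$ is orthogonal to $\HH_{\eO_i}$, then $M_{\psi_i}f=0$ for all $f\in\HH_\Phi$.

Otherwise $\HH_{\eO_i}\subset\HH_\Phi$. By Theorem \ref{thm:avg}(c), the set of $\eta$ that are not orthogonal to $\HH_{\eO_i}$ then has positive $\nu$-measure. For each such $\eta$, we have $\gamma_\theta(\eta)\neq0$ for some $\theta$ from a fixed countable dense subset of $C_c^\infty(\eO_i)$. So there exist $\theta$, a number $\delta>0$ and a set $Z$ with $0<\nu(Z)<\infty$, such that $|\gamma_\theta|\ge\delta$ on $Z$. Integrating Lemma \ref{lem:exchange} over $Z$ and using Theorem \ref{thm:avg}(a), we get
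\[
 \nu(Z)\int_{G_P}\rho(c_0\delta\,M_{\psi_i}f)\,dg\le\rho(f,\nu)\le\sup_{g\in G_P}\rho(\pi(g)f,\Phi)~.
\]
Since $M_\psi f\le\sum_iM_{\psi_i}f$, the inequality follows from convexity and \eqref{eqn:convex}. Optimality then follows from \eqref{eqn:sample}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsect:main}

(a) If a nonzero orbit is compressible, then $\pi$ is square-integrable by Corollary \ref{cor:sq}. Conversely, let $\eO$ be an open orbit with compact stabilizers, let $\Psi$ be a wavelet frame over $H$, and let $f\in\D(\eO)$. Then $\W_\psi f(x,h)$ has compact support in $h$, and it decays rapidly in $x$, uniformly in $h$. Hence $\W_\psi f\in\LL^1(G)$. The right side of \eqref{eqn:PP} is constant along orbits, so the orbit of $f$ is $1$-sparse in $\Psi$.

(b) Optimality was shown in Proposition \ref{prop:opt}. For $\rho(t)=t^q$, the same proposition shows that a $q$-sparse invariant class is bounded in $Co(\LL^q)$. The converse is \eqref{eqn:PP}.

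(c) The matrices in question represent the operators $T_g=C_\Phi\pi(g)C_\Phi^*$. Let $L$ bound their norms on $\ell^q$. The orbits of the $\phi_j$ are $q$-sparse, so $\HH_\Phi=\LL^2(\R^d)$. Proposition \ref{prop:opt} therefore gives
\begin{equation}\label{eqn:allr}
 c\,\|\W_\psi f\|_r\le\sup_g\|C_\Phi\pi(g)f\|_r~,\qquad f\in\LL^2(\R^d),~1\le r\le\infty~;
\end{equation}
for $r=\infty$, use the costs $(t-\tau)_+$. Since $C_\Phi\pi(g)f=T_gC_\Phi f$, we find that $c\,\|\W_\psi f\|_q\le L\|C_\Phi f\|_q$.

For the reverse estimate, let $q'$ be the conjugate exponent. As $T_g^*=T_{g^{-1}}$, the $T_g$ are also bounded by $L$ on $\ell^{q'}$. Let $b$ be a finite sequence, and put $v=C_\Phi^*b$. Then $C_\Phi\pi(g)v=T_gb$, so \eqref{eqn:allr} yields $c\,\|\W_\psi v\|_{q'}\le L\|b\|_{q'}$. We may normalize $\psi$ so that $\W_\psi$ is an isometry. Then
\[
 |\langle C_\Phi f,b\rangle|=|\langle\W_\psi f,\W_\psi v\rangle|\le c^{-1}L\,\|\W_\psi f\|_q\,\|b\|_{q'}~,
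\]
and thus $\|C_\Phi f\|_q\le c^{-1}L\|\W_\psi f\|_q$. \qed

\begin{remark}
It is not necessary to test the frame on the whole orbit. Suppose that $S\subset G$ contains a left translate of every compact set. Choose $g_n$ with $g_nK_n\subset S$ for a compact exhaustion $(K_n)$ of $G$, and let $\mu_\infty$ be a vague limit point of the measures $\mu_{g_n}$. The orbit of $\mu_\infty$ lies in the closure of $\{\mu_g:g\in S\}$. If we take $\mathcal M$ to be the closed convex hull of this orbit, then Theorem \ref{thm:avg}(a),(b) hold with $g$ restricted to $S$.

In the setting of Theorem \ref{thm:main}(b), it follows that $f\in Co(\LL^q)$ as soon as $\pi(S)f$ is $q$-sparse in some frame. For the similitude group we may take $S=\{(x,h):|x|\le1,\|h\|\le1\}$. So if the shrunken copies of $f$ centered in the unit ball are $q$-sparse in any frame, with $1\le q<2$, then $f$ belongs to the Besov space $\dot B^{d/q-d/2}_{q,q}$.
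\end{remark}

\begin{remark}
Theorem \ref{thm:avg} also applies to the Schr\"odinger representation of the reduced Heisenberg group. If the time-frequency shifts of $f\neq0$ are $q$-sparse in some frame, with $1\le q<2$, it yields a window $\eta\neq0$ whose short-time Fourier transform $V_\eta f$ lies in $\LL^q$. For Schwartz functions $\psi,\varphi$, the inversion formula \cite[Corollary 3.2.3]{Gr} gives $|\langle\varphi,\eta\rangle|\,|V_\psi f|\le|V_\eta f|*|V_\psi\varphi|$. Hence $f$ lies in the modulation space $M^q$.
\end{remark}

\section{The non-amenable case}\label{sect:nonamen}

We now assume that $H=KP=PK$, with $P$ closed and amenable and $K$ a compact symmetric set. We apply Theorem \ref{thm:avg} to $G_P$, and treat $K$ by compactness.

\subsection{Proof of Theorem \ref{thm:general}(a), (c)}

Suppose that a nonzero orbit in $\HH_\eO$ is compressible in $\Phi$. By Lemma \ref{lem:subspace} and irreducibility, so are all orbits in $\HH_\eO$. Form $\nu$ with respect to $G_P$. Using a jointly measurable version of $\widehat\eta(\xi)$, let $\omega(\xi)=\int|\widehat\eta(\xi)|^2\,d\nu(\eta)$. Theorem \ref{thm:avg}(c) and \eqref{eqn:L2} give
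\[
 A\le\int_P\omega(h^T\xi)\,dh\le B\qquad\mbox{for almost every }\xi\in\eO~.
\]
The function $\psi\in\HH_\eO$ defined by $\widehat\psi(\xi)=\min(\omega(\xi),e^{-|\xi|})^{1/2}$ on $\eO$ shows that $P$ is weakly admissible.

For the converse, we first construct a frame of $\LL^2(G_P)$ in which all orbits of the left regular representation $L$ are compressible. Choose a separated family $(g_n)$ and a compact set $V$ with $G_P=\bigcup_ng_nV$, and an orthonormal basis $(b_m)$ of $\LL^2(V)$. The sets $g_nV$ have bounded overlap, so $(L_{g_n}b_m)_{n,m}$ is a frame.

Let $F\in C_c(G_P)$ have support $Y$. The coefficient $\langle L_gF,L_{g_n}b_m\rangle$ vanishes unless $g_n^{-1}g\in VY^{-1}$, and the number of such $n$ is bounded independently of $g$. The restrictions of the functions $L_yF$, $y\in VY^{-1}$, form a compact subset of $\LL^2(V)$, so their expansions in $(b_m)$ converge uniformly. Thus the orbit of $F$ is compressible. By Lemma \ref{lem:subspace}, the same holds for all $F\in\LL^2(G_P)$.

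If $P$ is weakly admissible, then $\W_\psi:\HH_\eO\to\LL^2(G_P)$ is bounded and injective by \eqref{eqn:L2}. Its polar decomposition provides an isometry $J$ intertwining $\pi$ with $L$. In the frame $(J^*L_{g_n}b_m)$ of $\HH_\eO$, all $G_P$-orbits are compressible. Finally, $\pi(G)f=\pi(G_P)\pi(\{0\}\times K)f$ is compressible by the second statement of Lemma \ref{lem:subspace}. This proves (a).

Part (c) follows from Proposition \ref{prop:opt}, because a frame that is optimal for $G_P$ is optimal for the larger group $G$. \qed

\subsection{Proof of Theorem \ref{thm:general}(b)}

If the stabilizers are compact, the argument for (a) in Subsection \ref{subsect:main} provides $1$-sparse orbits; that argument did not use amenability.

Conversely, suppose that the orbit of $0\neq f\in\HH_\eO$ is $1$-sparse. For $\chi\in C_c(H)$, define $v$ by $\widehat v(\xi)=\int_H\chi(h)\widehat f(h^T\xi)\,dh$. By the triangle inequality in $\ell^1$, the orbit of $v$ is $1$-sparse, and $v\neq0$ for suitable $\chi$. Fix $\xi_0\in\eO$. The orbit map is a submersion, so $h\mapsto\widehat f(h^T\xi_0)$ is locally integrable. The formula
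\[
 \widehat v(h_0^T\xi_0)=\int_H\chi(h_0^{-1}h)\,\widehat f(h^T\xi_0)\,dh
\]
then shows that $\widehat v$ is continuous on $\eO$. Consequently there are countably many elements $v_n$ of the orbit of $v$ for which the open sets $\{\xi\in\eO:\widehat{v_n}(\xi)\neq0\}$ cover $\eO$.

Theorem \ref{thm:avg}(a),(c), applied to $G_P$, yields a single $\eta$ that is not orthogonal to $\HH_\eO$ and satisfies $\W_\eta v_n\in\LL^1(G_P)$ for all $n$. Let $C$ be open and relatively compact in $\eO$. A finite sum of the $|\widehat{v_n}|$ is bounded below on $C$, so \eqref{eqn:L1} implies
\begin{equation}\label{eqn:finite}
 \int_P|\det h|^{-1/2}\,\|\widehat\eta\|_{\LL^\infty(h^TC)}\,dh<\infty~.
\end{equation}

Choose $\delta>0$ so that the set $E$ of density points of $\{|\widehat\eta|>\delta\}$ in $\eO$ has positive measure. Let $V$ be a compact neighborhood of the identity in $P$. By Fubini's theorem, there is $\xi\in\eO$ for which $V_\xi=\{y\in V:y^T\xi\in E\}$ has positive Haar measure. We choose $C$ to contain $K^T\xi$.

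Assume that the stabilizer of $\xi$ in $H$ is noncompact. Then it contains a sequence $l_n\to\infty$, and after replacing some $l_n$ by their inverses, $|\det l_n|\le1$. Write $l_n=k_np_n$ with $k_n\in K$ and $p_n\in P$. Then $p_n\to\infty$, the numbers $|\det p_n|$ are bounded, and
\[
 \xi=l_n^T\xi=p_n^Tk_n^T\xi\in p_n^TC~.
\]
For $y\in V_\xi$, the open set $(p_ny)^TC$ thus contains the point $y^T\xi\in E$. Hence the integrand in \eqref{eqn:finite} is bounded below on $p_nV_\xi$ by a positive constant independent of $n$. These sets have the same positive measure, and infinitely many of them are pairwise disjoint. This contradicts \eqref{eqn:finite}. \qed

\subsection{A counterexample in dimension four}

We identify $\R^4$ with the space of real $2\times2$ matrices, equipped with the trace inner product.

\begin{proposition}\label{prop:counter}
The group $H=\GL(2,\R)$, acting on $\R^4$ by left multiplication, is irreducibly admissible. There is an invariant class that is compressible in some frame, but in no frame of the form $(\pi(\lambda)\psi)_{\lambda\in\Lambda}$ with $\psi\in\LL^2(\R^4)$ and $\Lambda\subset G$.
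\end{proposition}

\begin{proof}
The dual action is free and transitive on the conull set $\eO$ of invertible matrices. Let $\widetilde H$ be the closed group of all maps $x\mapsto ax\,\diag(1,t)$, with $a\in\GL(2,\R)$ and $t>0$. Let $\widetilde P$ be the cocompact solvable subgroup in which $a$ is upper triangular.

The transposed maps are $\xi\mapsto a^T\xi\,\diag(1,t)$. If an element of $\widetilde P$ fixes a matrix $\xi$ with $\xi_{11}\xi_{12}\det\xi\neq0$, then the first row shows that $t=1$, and hence $a$ is the identity. Since $\dim\widetilde P=4$, the conull set of these $\xi$ is a finite union of open, free orbits. So $\widetilde P$ is weakly admissible on $\eO$. By Theorem \ref{thm:general}(a), some class $\F=\pi(\R^4\rtimes\widetilde H)f$ with $f\neq0$ is compressible in some frame. This class is $G$-invariant.

Let $r_t\in\widetilde H$ denote right multiplication by $\diag(1,t)$. The parameter $t$ is a continuous homomorphism on $\R^4\rtimes\widetilde H$ with kernel $G$. Thus $g^{-1}(0,r_t)$ leaves every compact set as $t\to\infty$, uniformly in $g\in G$. By Lemma \ref{lem:C0},
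\[
 \sup_{g\in G}|\langle\pi(0,r_t)f,\pi(g)\psi\rangle|\to0\qquad(t\to\infty)~.
\]
Together with the lower frame bound, this excludes compressibility of $\F$.
\end{proof}

\section{Classifying the groups in dimension three}\label{sect:3d}

It remains to prove Theorem \ref{thm:3d}. We first determine the groups that escape case (3), and then compute the critical exponent for the non-amenable ones.

\subsection{Reduction to the groups (2.a) and (2.b)}

Suppose that (3) fails, so that \eqref{eqn:visible} holds for some frame and some $f\in\HH_\eO$. This condition passes to subgroups. By Corollary \ref{cor:sq} and Lemma \ref{lem:stab}, every closed amenable subgroup of $H$ therefore has a compact stabilizer at some point of $\eO$. If $H$ itself is amenable, Theorem \ref{thm:general}(b) puts us in case (1).

Otherwise, let $\mathfrak h=\mathfrak s+\mathfrak r$ be a Levi decomposition of the Lie algebra, with radical $\mathfrak r$. Then $\mathfrak s$ is noncompact. Up to conjugacy it is $\mathfrak{sl}(3,\R)$, or $\mathfrak{so}(2,1)$, or $\mathfrak{sl}(2,\R)$ in the upper left block. In each case the centralizer of $\mathfrak s$ consists of real diagonal matrices. By complete reducibility, $\mathfrak r$ is spanned by $[\mathfrak s,\mathfrak r]$, which consists of nilpotent matrices, and by elements of this centralizer.

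Let $\mathfrak b$ be the solvable part of an Iwasawa decomposition of $\mathfrak s$. The solvable algebra $\mathfrak b+\mathfrak r$ is spanned by matrices with real eigenvalues. So all its weights are real, and by Lie's theorem it is triangular in a real basis. The closure of the associated connected group is triangular with positive diagonal. It is thus amenable and has no nontrivial compact subgroup. It must then have a trivial stabilizer, whence
\[
 \dim\mathfrak b+\dim\mathfrak r\le3~.
\]
This excludes $\mathfrak{sl}(3,\R)$, for which $\dim\mathfrak b=5$. In the other two cases $\dim\mathfrak b=2$. Hence $\dim\mathfrak r\le1$, and $\mathfrak r$ centralizes $\mathfrak s$. Now $\mathfrak s$ annihilates a quadratic form in the first case, and the coordinate $\xi_3$ in the second. As $H$ has an open orbit, $\mathfrak r$ must rescale this function. Therefore $H$ is conjugate to (2.a) or (2.b).

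\subsection{The critical exponent}

We treat both types together. In suitable coordinates $\xi=(u,v,w)$, the Iwasawa decomposition provides a cocompact solvable subgroup $P$ with
\[
 P^T=\{z_bn_sd_a:a,b>0,~s\in\R\}~,\qquad d_a=\diag(a,1,a^{-1})~,
\]
and a polynomial $Q$ that $H^T$ preserves up to scalars:
\[
 \begin{array}{c|c|c|c}
 &Q&z_b&n_s(u,v,w)\\ \hline
 \mbox{(2.a)}&uw-v^2&\diag(b,b,b)&(u,\,v+su,\,w+2sv+s^2u)\\
 \mbox{(2.b)}&v&\diag(b^\alpha,b,b^\alpha)&(u,\,v,\,w+su)
 \end{array}
\]
Every open $H$-orbit $\eO$ lies in $\{Q\neq0\}$. The conull set $\{uQ\neq0\}$ consists of four open, free $P$-orbits. Hence Theorem \ref{thm:general}(c) provides an optimal frame of $\HH_\eO$. For amenable $H$ in case (1), it does so with $P=H$.

If the stabilizers on $\eO$ are compact, we are in case (1). If not, Theorem \ref{thm:general}(b) excludes nonzero $q$-sparse orbits for $q\le1$. The proof of Theorem \ref{thm:3d} is therefore completed by the next proposition, which also shows that the cases (2) and (3) are disjoint.

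\begin{proposition}\label{prop:crit}
Let $H$ be of type {\rm (2.a)} or {\rm (2.b)}, and let $\Psi$ be a wavelet frame of $\LL^2(\R^3)$ over $P$. Then the orbit of every $f\in\D(\eO)$ is $q$-sparse in $\Psi$, for all $1<q<2$.
\end{proposition}

\begin{proof}
Write $H=PK$ with $K$ compact, and $f_k=\pi(0,k)f$. By \eqref{eqn:PP} and left invariance, it suffices to bound $\|\W_\psi f_k\|_{\LL^q(G_P)}$ uniformly in $k\in K$. The functions $\widehat{f_k}$ form a bounded subset of $C_c^\infty(\eO)$. Let $C\subset\eO$ be a compact set containing their supports.

Suppose that $\xi=(u,v,w)\in C$ and $z_bn_sd_a\xi\in{\rm supp}\,\widehat\psi$. Comparing the values of $Q$, we see that $b$ lies in a compact subset of $\R^+$. Thus $n_sd_a\xi$ lies in a compact set on which the first coordinate does not vanish. This coordinate equals $au$, so $|au|$ is bounded above and below. In particular, $a\ge a_0$ for some $a_0>0$, and $d_a\xi=(au,v,w/a)$ is bounded. One coordinate of $n_sd_a\xi-d_a\xi$ equals $sau$, so $s$ is bounded too. We conclude that $\W_\psi f_k(\cdot,h)$ vanishes unless $h=d_ay$, with $a\ge a_0$ and $y$ in a fixed compact set $V\subset P$.

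For such $h$, the determinant is bounded above and below, and
\[
 \widehat{f_k}(\xi)\,\overline{\widehat\psi(h^T\xi)}=m(au,v,w)~,
\]
where
\[
 m(u,v,w)=\widehat{f_k}(u/a,v,w)\,\overline{\widehat\psi\big(y^T(u,v,w/a)\big)}~.
\]
The second factor confines $u$ to a bounded set, and the first does so for $v$ and $w$. Since $a\ge a_0$, the functions $m$ form a bounded subset of $C_c^\infty(\R^3)$. Hence
\[
 |\W_\psi f_k(x,h)|\le C_1\,a^{-1}\big(1+|(x_1/a,x_2,x_3)|\big)^{-4}~,
\]
and $\|\W_\psi f_k(\cdot,h)\|_q^q\le C_2\,a^{1-q}$. The sets $\{d_ay:2^na_0\le a\le2^{n+1}a_0,~y\in V\}$, $n\ge0$, are left translates of one compact set. Therefore
\[
 \|\W_\psi f_k\|_{\LL^q(G_P)}^q\le C_3\sum_{n\ge0}2^{n(1-q)}<\infty~.\qedhere
\]
\end{proof}

\begin{remark}
If the coordinate $v$ and the factor $z_b$ are omitted from (2.b), the same proof applies to $H=\SL(2,\R)$ acting on the plane. So there are nonzero functions whose images under all area-preserving affine maps are $q$-sparse in a single frame, for every $q>1$. By Theorem \ref{thm:general}(b), no frame achieves $q=1$. For $\SL(d,\R)$ with $d\ge3$, and for $\GL(d,\R)$ with $d\ge2$, the triangular subgroup with positive diagonal has dimension greater than $d$. For these groups, Corollary \ref{cor:sq} and Lemma \ref{lem:stab} show that no nonzero orbit is compressible in any frame.
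\end{remark}

\end{document}
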